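\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{mathrsfs,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The sharp weak type bound]
{A short proof of the sharp weak type bound for the Christ--Goldberg maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of a theorem of Lerner, Li, Ombrosi and Rivera-R\'ios: for $1<p<2$, the weak type norm of the Christ--Goldberg maximal operator is at most a multiple of $[W]_{A_p}^{2/p}$, and this is sharp. The upper bound follows from Chebyshev's inequality, applied on one cube at a time. The lower bound is given by a weight that factors through two explicit $A_1$ weights.
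\end{abstract}

\maketitle

\section{Introduction}
This note concerns the weak type estimate
\begin{equation}\label{weak}
|\{x\in\mathbb R^d: M_{W,p}f(x)>\alpha\}|\le \frac{C}{\alpha^p}\int_{\mathbb R^d}|f|^p\,dx
\end{equation}
and the dependence of $C$ on $W$. Here $f:\mathbb R^d\to\mathbb C^n$, the matrix weight $W$ is a locally integrable function whose values are a.e.\ positive definite $n\times n$ matrices, and
$$M_{W,p}f(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W^{1/p}(x)W^{-1/p}(y)f(y)|\,dy$$
is the maximal operator of Christ and Goldberg \cite{CG01,G03}. For a scalar weight $w$ it equals $w^{1/p}M(w^{-1/p}f)$, where $M$ is the Hardy--Littlewood maximal operator. In that case the study of \eqref{weak} goes back to Muckenhoupt and Wheeden \cite{MW77}.

For $p>1$, the strong type estimates of Buckley \cite{B93} and Isralowitz--Moen \cite{IM19} bound $\|M_{W,p}\|_{L^p\to L^{p,\infty}}$ by a multiple of $[W]_{A_p}^{1/(p-1)}$. The exponent $1+\frac1p$, which is better for $p$ near $1$, was obtained by Cruz-Uribe et al.\ \cite{CIMPR21} for $p=1$ and by Cruz-Uribe and Sweeting \cite{CS23} for $p>1$. Lerner, Li, Ombrosi and Rivera-R\'ios showed that it is optimal for $p=1$ \cite{LLOR23}, and then found the optimal exponent for $1<p<2$. To state their theorem, put
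$$\varphi_{M_p}(t):=\sup_{[w]_{A_p}\le t}\|M_{w,p}\|_{L^p\to L^{p,\infty}}\qquad(t\ge1),$$
where $w$ runs over scalar weights on $\mathbb R$.

\begin{theoremLetter}[{\cite[Theorem 1.1]{LLOR24}}]\label{A}
Let $1<p<2$ and $W\in A_p$. Then
$$\|M_{W,p}f\|_{L^{p,\infty}}\lesssim [W]_{A_p}^{2/p}\|f\|_{L^p}.$$
In the opposite direction, $\varphi_{M_p}(t)\gtrsim t^{2/p}$ for every $t\ge1$.
\end{theoremLetter}

Recently Cen and Lu \cite{CL26} proved that $\varphi_{M_p}(t)\simeq t^{1/(p-1)}$ for $p\ge2$, and Bu, Yang and Yuan \cite{BYY26} settled the corresponding questions for Calder\'on--Zygmund operators. In the range $1<p<2$ both papers rely on the example of \cite{LLOR24}, and the first also quotes the upper bound. We are not aware of a second proof of Theorem~\ref{A} in the literature.

We derive Theorem \ref{A} from the next two statements.

\begin{theorem}\label{upper}
Let $1<p<\infty$ and $W\in A_p$. Then, with $C_d$ depending only on $d$,
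$$\|M_{W,p}f\|_{L^{p,\infty}}\le C_d\,n^2\,[W]_{A_p}^{2/p}\|f\|_{L^p}.$$
\end{theorem}

For a real $a\ge1$ and an integer $N\ge1$, define on $\mathbb R$
\begin{equation}\label{hu}
h_a(x):=\begin{cases}a,&|x|\le1,\\ |x|^{\frac1a-1},&|x|>1,\end{cases}
\qquad\quad
u(x):=N+\sum_{k=1}^N4^kh_N(x-4^k).
\end{equation}

\begin{theorem}\label{lower}
Let $1<p<\infty$ and $L\ge N$. The weight $w:=u\,h_L^{1-p}$ satisfies
$$[w]_{A_p}\lesssim N+L^{p-1}\qquad\text{and}\qquad \|M_{w,p}\|_{L^p\to L^{p,\infty}}^p\gtrsim NL^{p-1}.$$
\end{theorem}

Let us explain what has been simplified and what has been borrowed.
\begin{itemize}
\item In \cite{LLOR24}, $(M_{W,p}f)^p$ is dominated by an auxiliary sparse operator whose coefficients are built from reducing operators. That operator is bounded on a suitable $L^q$ by duality, and then from $L^1$ to $L^{1,\infty}$ by a Calder\'on--Zygmund decomposition at an optimized height. We use no auxiliary operator, no reducing operators, no duality and no decomposition of $f$. The level set of a supremum is a union of level sets, and we add their measures.

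\item Two ingredients of \cite{LLOR24} remain: a stopping time and the scalar reverse H\"older inequality. Our stopping time (Lemma \ref{select}) is a weight-free variant of those in \cite{IPR21,LLOR24}. It is an elementary case of the convex body domination idea of \cite{NPTV17}; see \cite{KN24,N24} for sparse bounds for maximal operators in that language. Lemma \ref{onecube} adapts the known fact that $|W^{1/p}e|^p$ is a scalar $A_p$ weight for each vector $e\ne0$ \cite{G03,R03}. The final layer cake computation is standard; compare the estimate of $M\chi_E$ in \cite{BYY26}.

\item The example in \cite{LLOR24} is a step function with about $N^2$ steps, reflected and periodized, and its $A_p$ constant is estimated through several levels of cases. We keep its test function and its geometry of $N$ peaks at lacunary positions, which originate in \cite{LLOR23}. The function $h_a$ also appears in \cite{LLOR24}, in a different example concerning the Hilbert transform. For $p\ge2$, a periodic weight of a similar shape is given by a closed formula in \cite{CL26}.

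\item The new point in Theorem \ref{lower} is that the weight is written in the factored form of Jones \cite{J80}. Being a sum of $A_1$ weights, $u$ is in $A_1$ without any computation, and no interval is bad for both $u$ and $h_L$. The same weight also gives the order of $\varphi_{M_p}$ found by Cen and Lu (Remark \ref{otherp}).
\end{itemize}

Section 2 recalls the standard facts that we use, and Section 3 contains the proofs.

We write $X\lesssim Y$ when $X\le CY$ with $C$ depending at most on $d$, $n$ and $p$, and $X\simeq Y$ when also $Y\lesssim X$. Cubes have sides parallel to the axes, and $\av{g}_Q:=\frac1{|Q|}\int_Qg$.

\section{Preliminaries}
\subsection{Dyadic lattices and sparse families}
For a cube $Q$, the family $\mathcal D(Q)$ consists of $Q$ and all cubes obtained from it by successive bisections of the sides. The local dyadic maximal function $M_Qg(x):=\sup_{x\in R\in\mathcal D(Q)}\av{|g|}_R$ satisfies
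\begin{equation}\label{w11}
|\{x\in Q:M_Qg(x)>t\}|\le\frac1t\int_Q|g|.
\end{equation}
We call $\mathcal S\subset\mathcal D(Q)$ sparse if there are pairwise disjoint sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge\frac12|R|$.

Arbitrary cubes are handled by the three lattice theorem \cite{LN19}, in the following form.

\begin{lemma}\label{three}
There are $3^d$ families of cubes $\mathscr D_j$, each the union of an increasing sequence of families of the form $\mathcal D(Q_0)$, such that any cube $Q\subset\mathbb R^d$ lies in some $R\in\bigcup_j\mathscr D_j$ with $|R|\le3^d|Q|$.
\end{lemma}

\subsection{Scalar and matrix weights}
For a scalar weight $v$, a cube $Q$ and $1<p<\infty$, put
$$A_p(v;Q):=\av{v}_Q\av{v^{-\frac1{p-1}}}_Q^{p-1},\qquad A_1(v;Q):=\frac{\av{v}_Q}{\operatorname{ess\,inf}_Qv}.$$
The suprema of these quantities over $Q$ are $[v]_{A_p}$ and $[v]_{A_1}$. We recall the reverse H\"older inequality in the form given by Hyt\"onen and P\'erez \cite{HP13}.

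\begin{prop}\label{rh}
There is $c_d>0$ with the following property. If $[v]_{A_p}\le A$ and $r=1+\frac1{c_dA}$, then $\av{v^r}_Q\le(2\av{v}_Q)^r$ for all cubes $Q$.
\end{prop}

By Chebyshev's inequality, it follows that
\begin{equation}\label{cheb}
|\{x\in Q:v(x)>1\}|\le\min(1,2\av{v}_Q)^r\,|Q|.
\end{equation}
We need only this consequence, and Remark \ref{direct} gives a direct proof of it, with other constants.

For a matrix weight $W$ and $1<p<\infty$, put
$$K(x,y):=\|W^{1/p}(x)W^{-1/p}(y)\|,\qquad k_Q(x):=\Big(\frac1{|Q|}\int_QK(x,y)^{p'}dy\Big)^{p-1},$$
where $\|\cdot\|$ is the operator norm. Following Roudenko \cite{R03}, $W\in A_p$ means that
$$[W]_{A_p}:=\sup_Q\av{k_Q}_Q<\infty.$$
This constant is at least $1$. H\"older's inequality gives
\begin{equation}\label{holder}
\Big(\frac1{|Q|}\int_Q|W^{1/p}(x)W^{-1/p}(y)f(y)|\,dy\Big)^p\le k_Q(x)\av{|f|^p}_Q.
\end{equation}
In particular, $W^{-1/p}f$ is locally integrable whenever $W\in A_p$ and $f\in L^p$.

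\section{The Christ--Goldberg maximal operator}
We prove Theorems \ref{upper} and \ref{lower} in turn, and then deduce Theorem \ref{A}. The upper bound rests on two lemmas. The first one selects the cubes and involves no weight.

\begin{lemma}\label{select}
Let $F\in L^1(Q_0;\mathbb C^n)$. There is a sparse family $\mathcal S\subset\mathcal D(Q_0)$ such that each $R\in\mathcal D(Q_0)$ lies in some $Q\in\mathcal S$ with
$$\av{|BF|}_R\le2n^2\av{|BF|}_Q\quad\text{for all $n\times n$ matrices }B.$$
\end{lemma}

\begin{proof}
Fix $Q\in\mathcal D(Q_0)$. The functions $BF$ form a subspace of $L^1(Q;\mathbb C^n)$ of dimension $m\le n^2$, which we norm by $\av{|\cdot|}_Q$. Choose unit vectors $\phi_1,\dots,\phi_m$ in it whose determinant, in some fixed basis, has maximal modulus (an Auerbach basis). By Cramer's rule, the coordinates of any vector with respect to $\phi_1,\dots,\phi_m$ are bounded by its norm. Hence $G_Q:=\sum_i|\phi_i|$ satisfies
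\begin{equation}\label{envelope}
\av{G_Q}_Q\le n^2,\qquad |BF|\le\av{|BF|}_Q\,G_Q\ \text{ a.e.\ on $Q$, for every }B.
\end{equation}
Call the maximal $R\in\mathcal D(Q)$ with $\av{G_Q}_R>2n^2$ the stopping cubes of $Q$. By \eqref{w11}, the part $E_Q$ of $Q$ that they do not cover has measure at least $\frac12|Q|$.

Let $\mathcal S$ consist of $Q_0$, its stopping cubes, their stopping cubes, and so on. The sets $E_Q$, $Q\in\mathcal S$, are disjoint, so $\mathcal S$ is sparse. If $Q$ is the smallest cube of $\mathcal S$ containing a given $R$, then $\av{G_Q}_R\le2n^2$. It remains to average the second inequality in \eqref{envelope} over $R$.
\end{proof}

The second lemma says that each average in the definition of $M_{W,p}f$, raised to the power $p$, is itself a scalar $A_p$ weight.

\begin{lemma}\label{onecube}
Let $W\in A_p$, $f\in L^p$ and $F:=W^{-1/p}f$. For a cube $Q$, put
$$v_Q(x):=\Big(\frac1{|Q|}\int_Q|W^{1/p}(x)F(y)|\,dy\Big)^p\qquad(x\in\mathbb R^d).$$
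Then $\av{v_Q}_Q\le[W]_{A_p}\av{|f|^p}_Q$, and either $v_Q=0$ or $[v_Q]_{A_p}\le[W]_{A_p}$.
\end{lemma}

\begin{proof}
The first claim follows by averaging \eqref{holder} over $Q$. If $F=0$ a.e.\ on $Q$, then $v_Q=0$. Otherwise $0<v_Q<\infty$ a.e. Since $|W^{1/p}(x)e|\le K(x,z)|W^{1/p}(z)e|$ for all $e\in\mathbb C^n$, we have $v_Q(x)/v_Q(z)\le K(x,z)^p$. Raising this to the power $\frac1{p-1}$ and averaging in $z$ over any cube $R$, we get
$$v_Q(x)\,\av{v_Q^{-\frac1{p-1}}}_R^{p-1}\le k_R(x).$$
Averaging in $x$ over $R$ gives $A_p(v_Q;R)\le[W]_{A_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $A:=[W]_{A_p}$, $r:=1+\frac1{c_dA}$ and $g:=2A|f|^p$. Fix a cube $Q_0$, and let $\mathcal S$ be the family given by Lemma \ref{select} for $F=W^{-1/p}f$. Consider
$$\Omega(Q_0):=\bigcup_{R\in\mathcal D(Q_0)}\{x\in R:v_R(x)^{1/p}>2n^2\}.$$
If $x\in\Omega(Q_0)$, then Lemma \ref{select} with $B=W^{1/p}(x)$ shows that $v_Q(x)>1$ for some $Q\in\mathcal S$ containing $x$. We now use Lemma \ref{onecube} with \eqref{cheb}, then sparseness, and then \eqref{w11}:
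\begin{align*}
|\Omega(Q_0)|&\le\sum_{Q\in\mathcal S}|\{x\in Q:v_Q(x)>1\}|
\le\sum_{Q\in\mathcal S}\min(1,\av{g}_Q)^r|Q|\\
&\le2\int_{Q_0}\min(1,M_{Q_0}g)^r
=2\int_0^1rt^{r-1}|\{M_{Q_0}g>t\}|\,dt\\
&\le\frac{2r}{r-1}\|g\|_{L^1}=4A(1+c_dA)\|f\|_{L^p}^p.
\end{align*}
By Lemma \ref{three}, the set $\{M_{W,p}f>2\cdot3^dn^2\}$ is covered by $3^d$ increasing unions of sets $\Omega(Q_0)$. Its measure is therefore at most $4\cdot3^d(1+c_d)A^2\|f\|_{L^p}^p$, and the theorem follows by homogeneity in $f$.
\end{proof}

We pass to the lower bound. Let $u$ and $h_L$ be as in \eqref{hu}. Intervals are taken closed, and $3I$ is the interval concentric with $I$ and three times as long.

\begin{lemma}\label{factors}
Let $I\subset\mathbb R$ be an interval.
\begin{enumerate}
\item[(i)] $A_1(h_L;I)\le2L$ and $A_1(u;I)\le2N$.
\item[(ii)] If $3I$ does not meet $[-1,1]$, then $A_1(h_L;I)\le2$.
\item[(iii)] If $3I$ meets $[-1,1]$, then $\av{u}_I\le156N$, and hence $A_1(u;I)\le156$.
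\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $h_a$ is even and non-increasing in $|x|$, and
\begin{equation}\label{inth}
\int_0^\rho h_a=a\rho^{1/a}\qquad(\rho\ge1).
\end{equation}
Hence $\av{h_a}_{[0,\rho]}\le a\,h_a(\rho)$ for all $\rho>0$. With $\rho:=\max_I|x|$ we obtain
$$\av{h_a}_I\le2\av{h_a}_{[0,\rho]}\le2a\,h_a(\rho)=2a\inf_Ih_a.$$
Here the first inequality holds by monotonicity if $0\notin I$, and because $|I|\ge\rho$ if $0\in I$. The condition $[v]_{A_1}\le2N$ is preserved by translations and by positive linear combinations, so it passes from $1$ and $h_N$ to $u$.

(ii) In this case $\min_I|x|>1+|I|$. Thus $h_L(x)=|x|^{\frac1L-1}$ on $I$, and $|x|$ varies on $I$ by a factor of at most $2$.

(iii) Let $P_k:=\{x:|x-4^k|\le4^k/2\}$, and note that $4^{k/N}\le4$ for $k\le N$. The term $4^kh_N(x-4^k)$ is therefore at most $8$ outside $P_k$, and by \eqref{inth} its integral over $P_k$ is at most $8N4^k$. If $J:=3I$ meets $P_k$, then $|J|\ge4^k/2-1\ge4^{k-1}$. Consequently,
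$$\int_Iu\le\int_Ju\le9N|J|+8N\sum_{k:\,4^k\le4|J|}4^k\le52N|J|=156N|I|.$$
The last claim follows since $u\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We have $w=u\,h_L^{1-p}$ and $w^{-\frac1{p-1}}=u^{-\frac1{p-1}}h_L$. In each product, bound the factor with a negative exponent by its supremum over $I$. This gives
$$A_p(w;I)\le A_1(u;I)\,A_1(h_L;I)^{p-1}.$$
By Lemma \ref{factors}, the right-hand side is at most $2^pN$ in case (ii) and at most $156(2L)^{p-1}$ in case (iii). This proves the first estimate.

For the second, take $f:=w^{1/p}\chi_{[0,1]}$. By Lemma \ref{factors}(iii),
$$\|f\|_{L^p}^p=L^{1-p}\int_0^1u\le156NL^{1-p}.$$
The set $E:=\bigcup_{k=1}^N[4^k-1,4^k]$ has measure $N$. For $x\in E$ we have $u(x)>Nx$, and also $h_L(x)\le4/x$ because $1<x\le4^N\le4^L$. Averaging over $[0,x]$, we find
$$M_{w,p}f(x)^p\ge\frac{w(x)}{x^p}>4^{1-p}N\qquad(x\in E).$$
Hence $\|M_{w,p}f\|_{L^{p,\infty}}^p\ge4^{1-p}N^2\gtrsim NL^{p-1}\|f\|_{L^p}^p$.
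\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The upper bound is Theorem \ref{upper}. Since $1<p<2$, we may take $L=N^{1/(p-1)}\ge N$ in Theorem \ref{lower}. Then $[w]_{A_p}\le CN$, with $C$ independent of $N$, and $\|M_{w,p}\|_{L^p\to L^{p,\infty}}\gtrsim N^{2/p}$. For $t\ge C$, the choice $N=\lfloor t/C\rfloor$ gives $\varphi_{M_p}(t)\gtrsim t^{2/p}$. For $1\le t<C$ it is enough to note that $w=1$ gives $\varphi_{M_p}(t)\ge1$.
\end{proof}

\begin{remark}\label{dim}
The example works for all $d$ and $n$. Take $W(x):=w(x_1)I_n$, so that $[W]_{A_p}=[w]_{A_p}$, and test on $f(x_1)\chi_{[0,4^N]^{d-1}}(x_2,\dots,x_d)\,e$ with $|e|=1$. Each $x\in E\times[0,4^N]^{d-1}$ lies in a cube $[0,x_1]\times Q'$ with $Q'\subset[0,4^N]^{d-1}$, so the pointwise lower bound is unchanged. The measure of this set and the $p$th power of the norm of the test function are both multiplied by $4^{N(d-1)}$.
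\end{remark}

\begin{remark}\label{otherp}
For $p\ge2$, Theorem \ref{lower} with $L=N$ gives $[w]_{A_p}\lesssim N^{p-1}$ and $\|M_{w,p}\|_{L^p\to L^{p,\infty}}\gtrsim N$. Thus $\varphi_{M_p}(t)\gtrsim t^{1/(p-1)}$, as conjectured in \cite{LLOR24} and proved in \cite{CL26}.

For $p=1$, let $w:=u/N$ on $[-1,1]$ and $w:=u$ elsewhere. Since $1\le w\le u$, parts (i) and (iii) of Lemma \ref{factors} give $[w]_{A_1}\le156N$. The function $f:=w\chi_{[0,1]}$ has $\|f\|_{L^1}\le156$, while $M_{w,1}f>N$ on $E$. This recovers the quadratic lower bound of \cite{LLOR23}.
\end{remark}

\begin{remark}\label{direct}
For completeness, here is the classical argument that gives \eqref{cheb} without Proposition \ref{rh}. It replaces $2$ by $b:=2^{d+1}$ and $c_d$ by $2^p\log b$, which is enough for Theorem~\ref{upper}.

Let $\delta:=2^{-p}/A$, so that $r=1+\delta/\log b$, and let $\Omega_k:=\{M_Qv>b^k\av{v}_Q\}$ for $k\ge0$. If $R\in\mathcal D(Q)$ is maximal with $\av{v}_R>b^k\av{v}_Q$, then $\av{v}_R\le2^db^k\av{v}_Q$. Hence $G:=R\setminus\Omega_{k+1}$ has $|G|\ge\frac12|R|$, and H\"older's inequality yields
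$$2^{-p}\le\Big(\frac{|G|}{|R|}\Big)^p\le A\,\frac{\int_Gv}{\int_Rv}.$$
Summing over $R$ gives $\int_{\Omega_{k+1}}v\le(1-\delta)\int_{\Omega_k}v$. Therefore $|\Omega_k|\le b^{-k}e^{-\delta k}|Q|=b^{-kr}|Q|$. If $\av{v}_Q\le1$, take the largest $k$ with $b^k\av{v}_Q\le1$ to get
$$|\{x\in Q:v(x)>1\}|\le|\Omega_k|\le(b\av{v}_Q)^r|Q|.$$
If $\av{v}_Q>1$, there is nothing to prove.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BYY26}
F. Bu, D. Yang and W. Yuan, {\it Sharp weak-type inequalities for scalar and matrix weights}, preprint (2026), arXiv:2611.22671.

\bibitem{B93}
S.M. Buckley, {\it Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. {\bf 340} (1993), no. 1, 253--272.

\bibitem{CL26}
X. Cen and P. Lu, {\it Sharp matrix-weighted estimates for the Christ--Goldberg maximal operator}, preprint (2026), arXiv:2611.39524.

\bibitem{CG01}
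M. Christ and M. Goldberg, {\it Vector $A_2$ weights and a Hardy--Littlewood maximal function}, Trans. Amer. Math. Soc. {\bf 353} (2001), no. 5, 1995--2002.

\bibitem{CIMPR21}
D. Cruz-Uribe, J. Isralowitz, K. Moen, S. Pott and I.P. Rivera-R\'ios, {\it Weak endpoint bounds for matrix weights}, Rev. Mat. Iberoam. {\bf 37} (2021), no. 4, 1513--1538.

\bibitem{CS23}
D. Cruz-Uribe and B. Sweeting, {\it Weighted weak-type inequalities for maximal operators and singular integrals}, arXiv:2311.00828.

\bibitem{G03}
M. Goldberg, {\it Matrix $A_p$ weights via maximal functions}, Pacific J. Math. {\bf 211} (2003), no. 2, 201--220.

\bibitem{HP13}
T. Hyt\"onen and C. P\'erez, {\it Sharp weighted bounds involving $A_\infty$}, Anal. PDE {\bf 6} (2013), no. 4, 777--818.

\bibitem{IM19}
J. Isralowitz and K. Moen, {\it Matrix weighted Poincar\'e inequalities and applications to degenerate elliptic systems}, Indiana Univ. Math. J. {\bf 68} (2019), no. 5, 1327--1377.

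\bibitem{IPR21}
J. Isralowitz, S. Pott and I.P. Rivera-R\'ios, {\it Sharp $A_1$ weighted estimates for vector valued operators}, J. Geom. Anal. {\bf 31} (2021), no. 3, 3085--3116.

\bibitem{J80}
P.W. Jones, {\it Factorization of $A_p$ weights}, Ann. of Math. (2) {\bf 111} (1980), no. 3, 511--530.

\bibitem{KN24}
S. Kakaroumpas and Z. Nieraeth, {\it Multilinear matrix weights}, preprint (2024).

\bibitem{LLOR23}
A.K. Lerner, K. Li, S. Ombrosi and I.P. Rivera-R\'ios, {\it On the sharpness of some quantitative Muckenhoupt--Wheeden inequalities}, C. R. Math. Acad. Sci. Paris {\bf 362} (2024), 1253--1260.

\bibitem{LLOR24}
A.K. Lerner, K. Li, S. Ombrosi and I.P. Rivera-R\'ios, {\it On some improved weighted weak type inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2024), arXiv:2402.00506.

\bibitem{LN19}
A.K. Lerner and F. Nazarov, {\it Intuitive dyadic calculus: the basics}, Expo. Math. {\bf 37} (2019), no. 3, 225--265.

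\bibitem{MW77}
B. Muckenhoupt and R.L. Wheeden, {\it Some weighted weak-type inequalities for the Hardy--Littlewood maximal function and the Hilbert transform}, Indiana Univ. Math. J. {\bf 26} (1977), no. 5, 801--816.

\bibitem{NPTV17}
F. Nazarov, S. Petermichl, S. Treil and A. Volberg, {\it Convex body domination and weighted estimates with matrix weights}, Adv. Math. {\bf 318} (2017), 279--306.

\bibitem{N24}
Z. Nieraeth, {\it A lattice approach to matrix weights}, arXiv:2408.14666.

\bibitem{R03}
S. Roudenko, {\it Matrix-weighted Besov spaces}, Trans. Amer. Math. Soc. {\bf 355} (2003), no. 1, 273--314.

\end{thebibliography}
\end{document}
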